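# When is the category of cofinite modules abelian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer Hartshorne's question on the abelianness of the category of $I$-cofinite modules for every ideal $I$ of every commutative Noetherian ring $R$. For excellent rings, the category fails to be abelian exactly when the $I$-adic completion of $R$ has a quotient domain $B$ with $\dim B/IB=2$ and $\operatorname{ht}IB=\operatorname{cd}(I,B)\ge2$. For general rings one further condition enters. We also determine the largest abelian category of cofinite modules, and show that the category is abelian for all ideals if and only if $\dim R\le3$. For equidimensional ideals in power series rings over an algebraically closed field, the answer is topological.

## 1. Introduction

Let $R$ be a commutative Noetherian ring and $I$ an ideal. An $R$-module $M$ is *cofinite* if it is $I$-torsion and all $\operatorname{Ext}^i_R(R/I,M)$ are finitely generated. A bounded complex is *cofinite* if its cohomology is $I$-torsion and it satisfies the same Ext condition. Write $\operatorname{Cof}(R,I)$ for the category of cofinite modules, and put $\operatorname{cd}(I,L)=\sup\{i:H^i_I(L)\neq0\}$.

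Hartshorne [H] asked whether the following statements hold.

* **(H1)** $H^i_I(L)$ is cofinite for all finitely generated $L$ and all $i$.
* **(H2)** $\operatorname{Cof}(R,I)$ is abelian, that is, closed under kernels and cokernels.
* **(H3)** A bounded complex is cofinite if and only if its cohomology modules are.

They fail for $R=k[x,y][[u,v]]$ and $I=(u,v)$ [H, §3]. The problem since then has been to determine the pairs $(R,I)$ for which they hold.

### Previous results

Bahmanpour characterized (H1): it holds if and only if $H^i_I(R)$ is cofinite of dimension at most one for all $i\ge 2$ [B3, Theorem 2].

Statement (H2) is known in the following cases:

* $\dim R/I\le1$, by work of Hartshorne, Delfino–Marley, K.-i. Kawasaki and Melkersson [H, DM, K1, M2] (see also [BNS]);
* $\dim R\le2$ [M1];
* $\operatorname{cd}(I,R)\le1$ [DFT];
* every minimal prime $\mathfrak p$ of $R$ satisfies $\operatorname{cd}(I,R/\mathfrak p)\le1$ or $\dim R/(I+\mathfrak p)\le1$ [B1, Theorem 2.5], with an extension in [B2];
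* (H1) holds and $R$ is semilocal [B3, Theorem 3].

Question E of [B1] proposed (H1) as a characterization of (H2), and this was studied in [TW]. To my knowledge, [B4] proves (H1) ⇒ (H2) in general and gives an example where the converse fails. I claim neither fact as new. I know of no earlier necessary and sufficient condition for (H2), even for power series rings.

### New results

Throughout, $A$ denotes the $I$-adic completion of $R$.

**Theorem A.** *Let $R$ be any Noetherian ring. Then $\operatorname{Cof}(R,I)$ fails to be abelian if and only if $A$ has a quotient domain $B$ such that*

* (a) $\dim B/IB=2$;
* (b) $\operatorname{ht}IB=\operatorname{cd}(I,B)\ge2$;
* (c) *$B_P$ is a homomorphic image of a Cohen–Macaulay ring for each minimal prime $P$ of $IB$.*

*If $R$ is excellent or is a homomorphic image of a Cohen–Macaulay ring, then (c) is automatic, and (a) may be replaced by $\dim B/IB\ge2$.*

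For a complete local ring $R$, the Hartshorne–Lichtenbaum theorem simplifies this. The category fails to be abelian exactly when some quotient domain $B$ of dimension $d\ge4$ has $\dim B/IB=2$ and $H^{d-1}_I(B)=0$.

We also describe what survives when (H2) fails. Call a prime $\mathfrak p$ of $A$ *tame* if
$$\operatorname{cd}(I,A/\mathfrak p)\le1\quad\text{or}\quad\dim A/(IA+\mathfrak p)\le1,$$
and *wild* otherwise. This is the condition of [B1], imposed on $A$ instead of $R$. Every $I$-torsion module is an $A$-module. Call a cofinite module $M$ *tame* if all primes containing $\operatorname{Ann}_AM$ are tame, and *wild* otherwise.

**Theorem B.** *The tame cofinite modules are closed under kernels, cokernels and extensions. A cofinite module $M$ is tame if and only if $(0:_Mf)$ is cofinite for every $f\in I$.*

*Hence the tame modules form the largest full abelian subcategory of $\operatorname{Mod}R$ consisting of cofinite modules. In particular, (H2) holds if and only if every cofinite module is tame.*

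**Theorem C.** *The category $\operatorname{Cof}(R,I)$ is abelian for every ideal $I$ if and only if $\dim R\le3$.*

**Theorem D.** *Let $R=k[[x_1,\dots,x_n]]$ with $k$ algebraically closed, and let $I$ be a proper ideal of height $c$. If $c\in\{2,3\}$, assume that all minimal primes of $I$ have height $c$. Then $\operatorname{Cof}(R,I)$ is abelian if and only if one of the following holds:*

1. $c\le1$;
2. $\dim R/I\le1$;
3. *$c\le3$ and the punctured spectrum of $R/I$ is disconnected.*

For example, take $I=(x_1,\dots,x_c)\cap(y_1,\dots,y_c)$ in $k[[x_1,\dots,x_c,y_1,\dots,y_c]]$. The category is abelian exactly when $c\le3$. For $c=3$, Theorem A shows that it ceases to be abelian after localizing at $(x_1,x_2,x_3,y_1,y_2)$. Thus (H2) does not localize.

For non-equidimensional ideals of height 2 or 3, Theorem A still applies, but I do not give a topological translation.

As a by-product, (H1) and (H3) are each equivalent to the tameness of all primes of $A$ (Corollary 4.4).

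The main idea is to write a cofinite module as $R\Gamma_IX$, where $X$ is a complex of finitely generated $A$-modules. The concentration of $R\Gamma_IX$ in one degree forces height and cohomological dimension to agree on every component of $\operatorname{Supp}X$ (Section 3). On a wild component, a suitable hypersurface section destroys this equality (Section 4). Conversely, a perverse truncation produces a wild cofinite module from (a)–(c) (Section 5).

## 2. Preliminaries

Complexes are graded cohomologically. We write $\inf X$ and $\sup X$ for the extreme degrees of nonzero cohomology. The category $D^b_f(A)$ consists of complexes with bounded, finitely generated cohomology, and $\operatorname{Supp}X=\bigcup_i\operatorname{Supp}H^i(X)$. The cone of multiplication by $x$ on $X$ is written $X/\!/x$. The dimension of a module is that of its support. We abbreviate Cohen–Macaulay to CM.

We use the standard theorems on local cohomology in [BS]. For finitely generated modules, $\operatorname{Supp}L\subseteq\operatorname{Supp}L'$ implies $\operatorname{cd}(I,L)\le\operatorname{cd}(I,L')$ [DNT, Theorem 2.2]. In particular, a prime containing a tame prime is tame.

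The ideal $IA$ lies in the Jacobson radical of $A$, so $IB$ is proper for every quotient domain $B=A/\mathfrak p$. By Grothendieck's nonvanishing theorem, each minimal prime $P$ of $IB$ satisfies
$$\operatorname{ht}IB\le\operatorname{ht}P\le\operatorname{cd}(I,B).$$
We call $\mathfrak p$ *balanced* if $\operatorname{ht}IB=\operatorname{cd}(I,B)$.

### Cofiniteness

If $Y$ has $I$-torsion cohomology, then $Y\simeq A\otimes_RY$. Since $R\to A$ is flat and $A/IA=R/I$, cofiniteness over $R$ and over $A$ are the same. If two terms of an exact triangle are cofinite, so is the third. We use three published results.

**(F1)** [PSY, Theorem 0.4 and the discussion preceding it]. The $A$-linear functor $R\Gamma_I$ is an equivalence from $D^b_f(A)$ to the category of bounded cofinite complexes over $A$.

**(F2)** [BNS, Proposition 2.6]. An $I$-torsion module $N$ of dimension at most one is cofinite if $\operatorname{Hom}_R(R/I,N)$ and $\operatorname{Ext}^1_R(R/I,N)$ are finitely generated.

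**(F3)** [M1, Proposition 4.1]. An $I$-torsion module $N$ is cofinite if $(0:_NI)$ has finite length.

### Depth

For a bounded below complex $Z$, put
$$\operatorname{depth}Z_{\mathfrak q}=\inf R\operatorname{Hom}_{A_{\mathfrak q}}(k(\mathfrak q),Z_{\mathfrak q}).$$
Taking an associated prime of the lowest cohomology module shows that $\inf Z=\inf_{\mathfrak q}\operatorname{depth}Z_{\mathfrak q}$. If $\mathfrak q\supseteq IA$, then $Z$ and $R\Gamma_IZ$ have the same depth at $\mathfrak q$.

We recall three standard formulas for $X\in D^b_f(A)$.

**(D1)** (Bass's lemma.) If $\mathfrak q\subsetneq\mathfrak q'$ are adjacent primes, then $\operatorname{depth}X_{\mathfrak q'}\le\operatorname{depth}X_{\mathfrak q}+1$.

Indeed, localize at $\mathfrak q'$ and take $x\in\mathfrak q'\setminus\mathfrak q$. If $\operatorname{Ext}^i(A/\mathfrak q,X)\ne0$, Nakayama's lemma gives $\operatorname{Ext}^{i+1}(A/(\mathfrak q+xA),X)\ne0$. The module $A/(\mathfrak q+xA)$ has finite length, so $\operatorname{Ext}^{i+1}(k(\mathfrak q'),X)\neq0$.

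**(D2)** If $A\to C$ is a flat map of Noetherian rings and $\mathfrak Q$ lies over $\mathfrak q$, then
$$\operatorname{depth}(X\otimes_AC)_{\mathfrak Q}=\operatorname{depth}X_{\mathfrak q}+\operatorname{depth}(C_{\mathfrak Q}/\mathfrak qC_{\mathfrak Q}).$$

**(D3)** For bounded $Z$, we have $\operatorname{depth}R\operatorname{Hom}_A(X,Z)_{\mathfrak q}=\operatorname{depth}Z_{\mathfrak q}-\sup X_{\mathfrak q}$.

The last two follow from flat base change and adjunction, because complexes over $k(\mathfrak q)$ split.

### Supports

**Lemma 2.1.** *Let $X\in D^b_f(A)$.*

1. $\operatorname{Supp}X=\bigcup_iV(\operatorname{Ann}_AH^i_I(X))$.
2. *If $\mathfrak q\in\operatorname{Supp}H^j(X)$, then $\operatorname{cd}(I,A/\mathfrak q)+j\le\sup R\Gamma_IX$.*
3. *Every cofinite module $M$ has $\operatorname{Supp}_AM=V(IA+\operatorname{Ann}_AM)$.*

Part (2) is known; compare [DY].

*Proof.* (1) By induction on amplitude, an element of $A$ acts nilpotently on the cohomology of a bounded complex if and only if it is nilpotent in the derived endomorphism ring. By (F1), the endomorphism rings of $X$ and $R\Gamma_IX$ are isomorphic $A$-algebras.

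(2) Let $E$ be an injective cogenerator and $Z=R\operatorname{Hom}_A(R\Gamma_IA,E)$. Then $R\operatorname{Hom}_A(X,Z)\simeq R\operatorname{Hom}_A(R\Gamma_IX,E)$. By (D3),
$$\sup R\Gamma_IX=-\inf R\operatorname{Hom}_A(X,Z)=\sup_{\mathfrak r}\,(\sup X_{\mathfrak r}-\operatorname{depth}Z_{\mathfrak r}).$$
Apply this formula also to $X'=(A/\mathfrak q)[-j]$, which satisfies $\sup X'_{\mathfrak r}\le\sup X_{\mathfrak r}$ for all $\mathfrak r$.

(3) Write $M\simeq R\Gamma_IX$. If $P\supseteq IA+\operatorname{Ann}_AM$, then $P\in\operatorname{Supp}X$ by (1). The depth of $X$ is finite at the minimal primes of its support, hence at $P$ by (D1). So $\operatorname{depth}M_P<\infty$ and $M_P\neq0$. The other inclusion is clear. ∎

Let $\mathfrak p$ be a minimal prime of $\operatorname{Supp}X$. Let $\Sigma(X,\mathfrak p)$ consist of $\mathfrak p$ and the primes $\mathfrak r\supset\mathfrak p$ with $\operatorname{ht}(\mathfrak r/\mathfrak p)=1$ that contain another minimal prime of $\operatorname{Supp}X$. This set is finite.

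**Lemma 2.2.** *If $x$ lies in no member of $\Sigma(X,\mathfrak p)$, then every minimal prime $\mathfrak q$ of $\mathfrak p+xA$ is minimal in $\operatorname{Supp}(X/\!/x)$.*

*Proof.* Nakayama's lemma gives $\operatorname{Supp}(X/\!/x)=\operatorname{Supp}X\cap V(x)$. We have $\operatorname{ht}(\mathfrak q/\mathfrak p)=1$ and $\mathfrak q\notin\Sigma(X,\mathfrak p)$. Hence every prime of $\operatorname{Supp}X$ contained in $\mathfrak q$ contains $\mathfrak p$, and the claim follows. ∎

## 3. The annihilator of a cofinite module

**Theorem 3.1.** *Let $M\simeq R\Gamma_IX$ be a cofinite module, with $X\in D^b_f(A)$. Let $\mathfrak p$ be a minimal prime of $\operatorname{Ann}_AM$, and put $B=A/\mathfrak p$ and $c=\operatorname{cd}(I,B)$. Then:*

1. *$\mathfrak p$ is balanced, and $X_{\mathfrak p}$ has cohomology only in degree $-c$.*
2. *$B_P$ is a homomorphic image of a CM ring for every minimal prime $P$ of $IB$.*

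*Proof.* (1) By Lemma 2.1(1), $\mathfrak p$ is minimal in $\operatorname{Supp}X$. Put $a=\inf X_{\mathfrak p}$ and $b=\sup X_{\mathfrak p}$. The cohomology of $X_{\mathfrak p}$ has finite length, so $\operatorname{depth}X_{\mathfrak p}=a$.

Let $P$ be any minimal prime of $IA+\mathfrak p$. By (D1),
$$0\le\operatorname{depth}M_P=\operatorname{depth}X_P\le a+\operatorname{ht}(P/\mathfrak p).$$
Lemma 2.1(2) gives $c+b\le0$. Therefore
$$-a\le\operatorname{ht}(P/\mathfrak p)\le c\le-b\le-a,$$
and equality holds throughout.

(2) Let $C$ be the completion of the local ring $A_P$. Then $C/\mathfrak pC$ is the completion of $B_P$ and has dimension $c$. For $\mathfrak Q\in V(\mathfrak pC)$, put $\delta(\mathfrak Q)=\operatorname{depth}(X\otimes_AC)_{\mathfrak Q}$.

By (D2), $\delta$ equals $-c$ at each minimal prime of $\mathfrak pC$ and is nonnegative at the maximal ideal. A maximal chain in $V(\mathfrak pC)$ has length at most $c$, and by (D1), $\delta$ increases by at most one at each step. So every maximal chain has length exactly $c$, and
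$$\delta(\mathfrak Q)=\operatorname{ht}(\mathfrak Q/\mathfrak pC)-c.$$
The same argument in $A$ gives $\operatorname{depth}X_{\mathfrak q}=\operatorname{ht}(\mathfrak q/\mathfrak p)-c$ for $\mathfrak p\subseteq\mathfrak q\subseteq P$. If $\mathfrak Q$ lies over $\mathfrak q$, then (D2) yields
$$\operatorname{depth}(C_{\mathfrak Q}/\mathfrak qC_{\mathfrak Q})=\operatorname{ht}(\mathfrak Q/\mathfrak pC)-\operatorname{ht}(\mathfrak q/\mathfrak p)=\dim (C_{\mathfrak Q}/\mathfrak qC_{\mathfrak Q}).$$

Thus $B_P$ has CM formal fibres. Its completion is equidimensional, so it is universally catenary [Mat, Theorem 31.6]. By T. Kawasaki's theorem [K2, Corollary 1.2], a local ring with these two properties is a homomorphic image of a CM ring. ∎

Combining this with Lemma 2.1(1) gives the following.

**Corollary 3.2.** *If $X\in D^b_f(A)$ and all $H^i_I(X)$ are cofinite, then every minimal prime of $\operatorname{Supp}X$ is balanced.* ∎

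These results apply to any Noetherian ring that is complete with respect to an ideal. In particular, they apply to any proper ideal of a complete local ring.

## 4. Tame and wild modules

### Tame supports

**Lemma 4.1.**

1. *Let $Y$ be a bounded cofinite complex with $\dim H^i(Y)\le1$ for $i<t$ and $H^i(Y)=0$ for $i>t$. Then all $H^i(Y)$ are cofinite.*
2. *If $g:N\to N'$ is a map of cofinite modules and $\dim N\le1$, then $\ker g$ and $\operatorname{coker}g$ are cofinite.*

*Proof.* (1) Let $s=\inf Y$. There is nothing to prove if $s\ge t$. Otherwise,
$$\operatorname{Hom}(R/I,H^sY)\cong\operatorname{Ext}^s(R/I,Y),\qquad\operatorname{Ext}^1(R/I,H^sY)\hookrightarrow\operatorname{Ext}^{s+1}(R/I,Y).$$
So $H^sY$ is cofinite by (F2). Then $\tau_{>s}Y$ is cofinite, and we conclude by induction.

(2) The module $\operatorname{Hom}(R/I,\operatorname{im}g)$ embeds in $\operatorname{Hom}(R/I,N')$, so it is finitely generated. The long exact sequence then shows that $\ker g$ satisfies the hypotheses of (F2). Hence $\ker g$, $\operatorname{im}g$ and $\operatorname{coker}g$ are cofinite. ∎

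The next proposition is a derived form of the positive results of [B1].

**Proposition 4.2.** *If $X\in D^b_f(A)$ and every prime in $\operatorname{Supp}X$ is tame, then all $H^i_I(X)$ are cofinite.*

*Proof.* Let $J_1$ be the intersection of the minimal primes $\mathfrak p$ of $\operatorname{Supp}X$ with $\operatorname{cd}(I,A/\mathfrak p)\le1$. Let $J_2$ be the intersection of the others. An empty intersection is $A$.

Since $X\simeq R\Gamma_{J_1J_2}X$, it is represented by a bounded complex of $J_1J_2$-torsion modules. This complex has a quasi-isomorphic subcomplex $F$ of finitely generated modules. Choose $n$ with $(J_1J_2)^nF=0$, and put $X_1=J_2^nF$ and $X_2=F/X_1$.

The modules $H^i_I(X_2)$ are supported in $V(IA+J_2)$, which has dimension at most one. They are cofinite by Lemma 4.1(1).

Each $L=H^j(X_1)$ is killed by $J_1^n$, so $\operatorname{cd}(I,L)\le1$. Both $R\Gamma_IL$ and the finitely generated module $H^0_I(L)$ are cofinite, hence so is $H^1_I(L)$. The exact sequences
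$$0\to H^1_I(H^{i-1}X_1)\to H^i_I(X_1)\to H^0_I(H^iX_1)\to0$$
show that all $H^i_I(X_1)$ are cofinite.

By Lemma 4.1(2), the connecting maps $H^i_I(X_2)\to H^{i+1}_I(X_1)$ have cofinite kernels and cokernels. Each $H^i_I(X)$ is an extension of such a kernel by such a cokernel. ∎

### Wild supports

The element $f$ below is modelled on Hartshorne's $xu+yv$, which Bahmanpour also used in studying (H1).

**Proposition 4.3.** *Let $X\in D^b_f(A)$ have all $H^i_I(X)$ cofinite, and let $\mathfrak p$ be a wild minimal prime of $\operatorname{Supp}X$. Then there is $f\in I$, with image outside $\mathfrak p$, such that some $H^i_I(X/\!/f)$ is not cofinite.*

*Proof.* **Step 1: passing to a complete local ring.** By Corollary 3.2, $\mathfrak p$ is balanced. Put $c=\operatorname{cd}(I,A/\mathfrak p)\ge2$. Choose a minimal prime $P$ of $IA+\mathfrak p$ and a maximal ideal $\mathfrak n\supset P$ with $\operatorname{ht}(\mathfrak n/P)\ge2$. Let $C$ be the completion of $A_{\mathfrak n}$, and put $X'=X\otimes_AC$. By flat base change, all $H^i_I(X')$ are $IC$-cofinite.

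Choose a minimal prime $P'$ of $PC$ with $\dim C/P'\ge2$. The map $(A/\mathfrak p)_P\to(C/\mathfrak pC)_{P'}$ is flat and local, with zero-dimensional closed fibre. So its target has dimension $c$, and $P'$ is minimal over $IC+\mathfrak pC$.

Choose a minimal prime $\mathfrak p'\subset P'$ of $\mathfrak pC$ with $\operatorname{ht}(P'/\mathfrak p')=c$. It lies over $\mathfrak p$ and is minimal in $\operatorname{Supp}X'$. By Corollary 3.2 over $C$, it is balanced. Thus the complete local domain $B=C/\mathfrak p'$ satisfies
$$\operatorname{ht}IB=\operatorname{cd}(I,B)=c,\qquad e:=\dim B/IB\ge2,\qquad\dim B=c+e.$$

**Step 2: choosing $f$.** Put $\Sigma=\Sigma(X',\mathfrak p')$. No member of $\Sigma$ contains $IC$, because $c\ge2$. The contraction $\mathfrak n_0$ of $\mathfrak n$ to $R$ generates the maximal ideal of $C$.

By prime avoidance, choose $\mathbf x=x_1,\dots,x_e$ in $\mathfrak n_0$ forming a system of parameters of $B/IB$, with $x_1$ outside every member of $\Sigma$. In $B/\mathbf xB$, the ideal generated by $I$ is primary to the maximal ideal. Hence
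$$c\le\dim B/\mathbf xB=\operatorname{cd}(I,B/\mathbf xB)\le c.$$
Choose $u_1,\dots,u_c\in I$ forming a system of parameters of $B/\mathbf xB$, with $u_1$ outside every member of $\Sigma$.

By Krull's intersection theorem, $x_1u_1\notin\mathfrak r+\mathfrak n^NC$ for all $\mathfrak r\in\Sigma$ and large $N$. After replacing $u_2$ by $u_2^N$, the element
$$f=x_1u_1+x_2u_2\in I$$
lies in no member of $\Sigma$. In particular, its image in $A$ is outside $\mathfrak p$.

Let $\mathfrak q\subseteq P'$ be a minimal prime of $\mathfrak p'+fC$. By Lemma 2.2, it is minimal in $\operatorname{Supp}(X'/\!/f)$. Also
$$\operatorname{ht}I(C/\mathfrak q)\le\operatorname{ht}(P'/\mathfrak q)\le c-1.$$

**Step 3: $\mathfrak q$ is not balanced.** Let $D$ be the normalization of $C/\mathfrak q$. It is a complete normal local domain of dimension $c+e-1$, finite over $C/\mathfrak q$. We claim that $\dim D/\mathbf xD\ge c$.

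If not, $\mathbf x$ is part of a system of parameters of $D$. Then $(x_1,x_2)D$ has height two, so $x_1,x_2$ is a regular sequence by normality. The relation $x_1u_1+x_2u_2=0$ gives $u_1\in x_2D$ and $u_2\in x_1D$. So the $c+e-2$ elements $\mathbf x,u_3,\dots,u_c$ generate an ideal primary to the maximal ideal of $D$. This contradicts $\dim D=c+e-1$.

Consequently
$$\operatorname{cd}(I,C/\mathfrak q)\ge\operatorname{cd}(I,D/\mathbf xD)=\dim D/\mathbf xD\ge c,$$
and $\mathfrak q$ is not balanced. By Corollary 3.2, some $H^i_I(X'/\!/f)=H^i_I(X/\!/f)\otimes_AC$ is not $IC$-cofinite. Hence $H^i_I(X/\!/f)$ is not cofinite. ∎

### Proof of Theorem B

Let $g:M\to N$ be a map of tame cofinite modules. By (F1), its cone is $R\Gamma_IX$ for some $X\in D^b_f(A)$. The cohomology modules of the cone are $\ker g$ and $\operatorname{coker}g$. Their annihilators contain $\operatorname{Ann}_AM$ and $\operatorname{Ann}_AN$ respectively.

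By Lemma 2.1(1), $\operatorname{Supp}X$ consists of tame primes. By Proposition 4.2, $\ker g$ and $\operatorname{coker}g$ are cofinite, and they are tame. An extension of $M$ by $N$ is killed by the product of the two annihilators, so it too is tame.

Now let $M\simeq R\Gamma_IX$ be a wild cofinite module. Some minimal prime of $\operatorname{Supp}X$ is wild. By Proposition 4.3, there is $f\in I$ such that $(0:_Mf)$ or $M/fM$ is not cofinite. If $(0:_Mf)$ were cofinite, then $fM$ and $M/fM$ would be too. So $(0:_Mf)$ is not cofinite. The remaining assertions follow. ∎

**Corollary 4.4.** *Each of (H1) and (H3) holds if and only if every minimal prime of $A$ is tame. These conditions imply (H2).*

*Proof.* If all minimal primes of $A$ are tame, then (H3) follows from (F1) and Proposition 4.2, and (H2) from Theorem B. Applying (H3) to $R\Gamma_IL$ gives (H1).

Suppose that (H1) holds and that $\mathfrak p$ is a wild minimal prime of $A$. Let $\mathfrak p_0$ be its contraction to $R$, and apply Proposition 4.3 to $X=A/\mathfrak p_0A$. Since $f\notin\mathfrak p_0$, we have $H^i_I(X/\!/f)=H^i_I(R/(\mathfrak p_0+fR))$. This contradicts (H1). ∎

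## 5. Existence of wild modules

By Theorem B, (H2) fails exactly when a wild cofinite module exists. We now show that this is equivalent to the condition in Theorem A.

### Necessity

**Proposition 5.1.** *If a wild cofinite module exists, then some quotient domain of $A$ satisfies (a), (b) and (c).*

*Proof.* Consider the wild primes that are minimal over the annihilator of some cofinite module. Choose a maximal one $\mathfrak p$, with corresponding module $M$. By Theorem 3.1, $B=A/\mathfrak p$ satisfies (b) and (c). Put $c=\operatorname{cd}(I,B)$.

Suppose (a) fails. Then there is a maximal ideal $\mathfrak m$ of $A$ with $\dim(B/IB)_{\mathfrak m}\ge3$. The module $\Gamma_{\mathfrak m}M$ is cofinite by (F3). Its annihilator is not contained in $\mathfrak p$, by Lemma 2.1(3). So $\mathfrak p$ is also minimal over the annihilator of the cofinite module $M/\Gamma_{\mathfrak m}M$. We may therefore assume $\mathfrak m\notin\operatorname{Ass}_AM$.

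Write $M\simeq R\Gamma_IX$. The set $\operatorname{Ass}_AM=\operatorname{Ass}_A(0:_MI)$ is finite, and $\mathfrak m\notin\Sigma(X,\mathfrak p)$. Choose $x\in\mathfrak m$ outside all members of these two sets. Then $M/xM\simeq R\Gamma_I(X/\!/x)$ is a cofinite module.

Since $\dim B/(IB+xB)\ge2$, some minimal prime $\mathfrak q$ of $\mathfrak p+xA$ has $\dim A/(IA+\mathfrak q)\ge2$. By Lemmas 2.2 and 2.1(1), $\mathfrak q$ is minimal over $\operatorname{Ann}_A(M/xM)$.

We have $H^{-c}(X)_{\mathfrak q}\neq0$, so Nakayama's lemma gives $H^{-c}(X/\!/x)_{\mathfrak q}\ne0$. Theorem 3.1(1), applied to $M/xM$, now gives $\operatorname{cd}(I,A/\mathfrak q)=c\ge2$. Thus $\mathfrak q\supsetneq\mathfrak p$ is wild, contradicting maximality. ∎

### Sufficiency

A Noetherian ring is *CM-excellent* if it is universally catenary, its local rings have CM formal fibres, and every finitely generated algebra over it has open CM locus. Homomorphic images of CM rings are CM-excellent. We use the following theorem of Takahashi, proved for rings with a dualizing complex in [AJS].

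**(F4)** [T, Theorem 5.5]. Let $T$ be CM-excellent of finite dimension. Let $(\phi(j))_{j\in\mathbb Z}$ be a decreasing family of specialization-closed subsets of $\operatorname{Spec}T$. Assume that, for adjacent primes $\mathfrak q\subsetneq\mathfrak q'$, the condition $\mathfrak q'\in\phi(j)$ implies $\mathfrak q\in\phi(j-1)$. Then
$$\mathcal U=\{U\in D^b_f(T):\operatorname{Supp}H^j(U)\subseteq\phi(j)\text{ for all }j\}$$
is the aisle of a t-structure on $D^b_f(T)$. That is, every $Z\in D^b_f(T)$ fits into an exact triangle $U\to Z\to Z'\to U[1]$ with $U\in\mathcal U$ and $\operatorname{Hom}(\mathcal U,Z')=0$.

**Proposition 5.2.** *If $B=A/\mathfrak p$ satisfies (a), (b) and (c), then $\mathfrak p$ is the annihilator of a cofinite module. This module is wild.*

*Proof.* Put $c=\operatorname{cd}(I,B)$. We first show that
$$\dim B\le c+2.\tag{5.1}$$
For a maximal ideal $\mathfrak m$ of $B$, choose $x,y\in\mathfrak m$ such that $I,x,y$ generate an ideal of $B_{\mathfrak m}$ primary to the maximal ideal. Then $\dim B_{\mathfrak m}/(x,y)=\operatorname{cd}(I,B_{\mathfrak m}/(x,y))\le c$, which gives (5.1).

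**Step 1: truncating at the generic points of $V(IB)$.** Let $T$ be the semilocalization of $B$ at the minimal primes of $IB$. Its maximal ideals all have height $c$.

The ring $T$ is CM-excellent. The first two conditions are local and follow from (c). For the third, let $T'$ be a finitely generated $T$-algebra. Its non-CM locus is specialization-closed, and becomes closed after localizing at any of the finitely many maximal ideals of $T$. So it has finitely many minimal elements and is closed.

Since $T$ is a catenary domain, (F4) applies to $\phi(j)=\{\mathfrak q:\operatorname{ht}\mathfrak q>j\}$. We obtain a triangle
$$U_T\to T\to X_T\to U_T[1]$$
with $U_T\in\mathcal U$ and $\operatorname{Hom}(\mathcal U,X_T)=0$. For $i<c$ and all $t$, the complex $(T/I^tT)[-i]$ lies in $\mathcal U$. Hence $\operatorname{Ext}^i_T(T/I^tT,X_T)=0$, and so
$$H^i_I(X_T)=0\quad\text{for }i<c.\tag{5.2}$$

**Step 2: extending to $B$.** There is $U\in D^b_f(B)$ with $U\otimes_BT\simeq U_T$ and
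$$\operatorname{Supp}H^j(U)\subseteq\{\mathfrak q\in\operatorname{Spec}B:\operatorname{ht}\mathfrak q>j\}\quad\text{for all }j.\tag{5.3}$$
To see this, induct on the number of nonzero cohomology modules. Let $s=\sup U_T$, so that $U_T$ is the cone of a map $H^s(U_T)[-s-1]\to\tau_{<s}U_T$. By induction, $\tau_{<s}U_T$ has an extension $U'$ satisfying (5.3).

Choose a finitely generated $B$-submodule $H\subseteq H^s(U_T)$ that generates $H^s(U_T)$ over $T$. Its associated primes have height greater than $s$. Morphisms in $D^b_f$ commute with localization. So, after multiplication by a unit of $T$, the map above extends to a map $H[-s-1]\to U'$. Its cone is the required $U$.

In the same way, a unit multiple of $U_T\to T$ extends to a map $U\to B$. Let $X\in D^b_f(B)$ be its cone, so that $X\otimes_BT\simeq X_T$. By (5.3), $H^0(U)$ is a torsion $B$-module. Hence $B\to H^0(X)$ is injective, and $\operatorname{Supp}_AX=V(\mathfrak p)$.

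**Step 3: the local cohomology of $X$.** We have
$$\operatorname{cd}(I,H^jU)\le c+1-j\quad\text{for all }j.$$
For $j\le0$ this follows from $\operatorname{cd}(I,B)=c$. For $j>0$, (5.1) and (5.3) give $\dim H^jU\le c+1-j$, and Grothendieck's vanishing theorem applies.

It follows that $H^i_I(U)=0$ for $i>c+1$. The exact sequence $H^i_I(B)\to H^i_I(X)\to H^{i+1}_I(U)$ then gives $H^i_I(X)=0$ for $i>c$.

For $i<c$, the module $H^i_I(X)$ vanishes at every minimal prime of $IB$, by (5.2). By (a), it has dimension at most one.

Regard $X$ as an object of $D^b_f(A)$. By (F1) and Lemma 4.1(1), all $H^i_I(X)$ are cofinite. They are killed by $\mathfrak p$, and by Lemma 2.1(1) one of them has annihilator exactly $\mathfrak p$. The prime $\mathfrak p$ is wild by (a) and (b). ∎

### Proof of Theorem A

The main equivalence follows from Theorem B and Propositions 5.1 and 5.2.

If $R$ is a homomorphic image of a CM ring, so is $A$. If $R$ is excellent, so is $A$ [KS], and excellent local rings are homomorphic images of CM rings [K2, Corollary 1.2]. In both cases (c) is automatic and $A$ is catenary.

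In these cases, suppose that a wild balanced prime exists, and take a maximal one $\mathfrak p$. Put $B=A/\mathfrak p$ and $c=\operatorname{ht}IB$. It remains to show that $\dim B/IB=2$.

If not, choose a maximal ideal $\mathfrak m$ of $B$ with $\dim(B/IB)_{\mathfrak m}\ge3$, and $x\in\mathfrak m$ outside the minimal primes of $IB$. Some minimal prime $\mathfrak q$ of $xB$ has $\dim B/(IB+\mathfrak q)\ge2$. Every prime containing $IB+\mathfrak q$ has height at least $c+1$. By catenarity,
$$c\le\operatorname{ht}I(B/\mathfrak q)\le\operatorname{cd}(I,B/\mathfrak q)\le c.$$
This contradicts the maximality of $\mathfrak p$. ∎

### Proof of Theorem C

A domain satisfying (a) and (b) has dimension at least four, and $\dim A\le\dim R$. So (H2) holds whenever $\dim R\le3$.

Suppose $\dim R\ge4$. Choose a prime $\mathfrak p_0$ and a maximal ideal $\mathfrak m\supset\mathfrak p_0$ with $\operatorname{ht}(\mathfrak m/\mathfrak p_0)\ge4$, and put $D=R/\mathfrak p_0$. Choose $u\in\mathfrak m\setminus\mathfrak p_0$. Choose $v\in\mathfrak m$ outside all associated primes of $D/uD$ other than $\mathfrak m$. Let $I=(u,v)$.

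The sequence $u,v$ is regular on $D_Q$ for each prime $Q\ne\mathfrak m$ containing $I+\mathfrak p_0$. So $H^i_I(D)$ is supported at $\mathfrak m$ for $i<2$, and it vanishes for $i>2$. By Lemma 4.1(1), all $H^i_I(D)$ are cofinite.

By Krull's theorem, some minimal prime $P$ of $I+\mathfrak p_0$ has $\dim R/P\ge2$. It satisfies $\operatorname{ht}(P/\mathfrak p_0)=2$. Since $A/PA=R/P$ and $R\to A$ is flat, there is a prime $\mathfrak p$ with $\mathfrak p_0A\subseteq\mathfrak p\subset PA$ and $\operatorname{ht}(PA/\mathfrak p)=2$. As $PA$ is minimal over $IA+\mathfrak p$, the prime $\mathfrak p$ is wild.

Lemma 2.1(1), applied to $D\otimes_RA$, shows that some $H^i_I(D)$ is wild. So (H2) fails by Theorem B. ∎

## 6. Power series rings

In this section $R=A=k[[x_1,\dots,x_n]]$ with $k$ algebraically closed. We write $\mathfrak m$ for its maximal ideal and $c=\operatorname{ht}I$. We construct the domains $B$ as images of finite maps in general position.

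**Lemma 6.1.** *Let $S$ be a complete Noetherian local $k$-algebra with residue field $k$ and $\dim S\le n$. Let $J\subset S$ be a proper ideal and $\bar\varphi:R\to S/J$ a finite local $k$-algebra map. Then $\bar\varphi$ lifts to a finite local $k$-algebra map $\varphi:R\to S$ such that every prime $\mathfrak r\supseteq\varphi(I)S$ not containing $J$ satisfies $\dim S/\mathfrak r\le\dim S-c$.*

*Proof.* Put $T=S[[x_1,\dots,x_n]]$. For $\mathfrak a\in\{I,\mathfrak m\}$ we have $\dim T/\mathfrak aT\le\dim S+n-\operatorname{ht}\mathfrak a$.

We choose lifts $y_j\in S$ of $\bar\varphi(x_j)$ successively. For both choices of $\mathfrak a$, we require $x_j-y_j$ to avoid the minimal primes $\mathfrak r$ of
$$\mathfrak aT+(x_1-y_1,\dots,x_{j-1}-y_{j-1})$$
that do not contain $J$. This is possible. The lifts form a coset of $J$, and those excluded by a given $\mathfrak r$ form either the empty set or a coset of the proper subspace $J\cap\mathfrak r$. Over an infinite field, finitely many proper affine subspaces do not cover an affine space.

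By induction, every prime containing $\mathfrak aT+(x_1-y_1,\dots,x_j-y_j)$ but not $J$ has dimension at most $\dim S+n-\operatorname{ht}\mathfrak a-j$. Define $\varphi(x_j)=y_j$. Taking $j=n$ and $\mathfrak a=I$ gives the required bound.

Taking $\mathfrak a=\mathfrak m$ shows that $V(\varphi(\mathfrak m)S)\subseteq V(J)$, since a prime not containing $J$ has positive dimension. As $\bar\varphi$ is finite, $\varphi(\mathfrak m)S$ is therefore primary to the maximal ideal. By completeness, $\varphi$ is finite. ∎

**Lemma 6.2.** *Let $\varphi:R\to S$ be a finite map to a local domain of dimension $d\ge4$. If $\dim S/IS=2$ and $\operatorname{cd}(I,S)\le d-2$, then $\operatorname{Cof}(R,I)$ is not abelian.*

*Proof.* The complete local domain $B=\varphi(R)$ has the same support over $R$ as $S$. So $\dim B=d$, $\dim B/IB=2$, and $d-2=\operatorname{ht}IB\le\operatorname{cd}(I,B)\le d-2$. Apply Theorem A. ∎

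We use two classical theorems.

* *Grothendieck's connectedness theorem* [BS, Chapter 19]. The quotient of a complete local domain $T$ by at most $\dim T-2$ nonunits has connected punctured spectrum.
* *The second vanishing theorem* of Hartshorne, Ogus and Peskine–Szpiro (see [HL, Theorem 2.9]). Let $S=k[[t_1,\dots,t_d]]$. If $S/\mathfrak a$ has dimension at least two and connected punctured spectrum, then $\operatorname{cd}(\mathfrak a,S)\le d-2$.

### Proof of Theorem D

**The abelian cases.** If $c\le1$, then $I$ lies in a proper principal ideal, since $R$ is factorial. (The case $I=0$ is included.) So $\operatorname{ht}IB\le1$ for every quotient domain $B$, and (b) never holds. If $\dim R/I\le1$, then (a) never holds.

Suppose $c\in\{2,3\}$ and the punctured spectrum of $R/I$ is disconnected. Write $\sqrt I=I'\cap I''$, where both ideals have height $c$ and $I'+I''$ is $\mathfrak m$-primary. Suppose that $B$ satisfies (a) and (b). Then $d=\dim B\ge4$ and $\operatorname{cd}(I,B)=d-2$.

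The dimension inequality for intersections in a regular local ring gives
$$\dim B/I'B\ge d-c\ge1,\qquad\dim B/I''B\ge d-c\ge1.$$
By the Hartshorne–Lichtenbaum theorem, $H^d_{I'}(B)=H^d_{I''}(B)=0$. The Mayer–Vietoris sequence then gives a surjection $H^{d-1}_I(B)\to H^d_{\mathfrak m}(B)\ne0$, a contradiction. So the category is abelian by Theorem A.

**The case $c\ge4$ and $\dim R/I\ge2$.** Choose a prime $P\supseteq I$ with $\dim R/P=2$. Put $S=(R/P)[[u,v]]$ and $J=(u,v)$. Apply Lemma 6.1 to the quotient map $R\to R/P=S/J$.

Since $\dim S-c\le0$, we obtain $V(IS)\subseteq V(J)$. Also $IS\subseteq J$. Hence $\dim S/IS=2$ and $\operatorname{cd}(I,S)=2$, and Lemma 6.2 applies.

**The case $c\in\{2,3\}$ and $\dim R/I\ge2$, with connected punctured spectrum.** Put $d=c+2\le n$ and $S=k[[t_1,\dots,t_d]]$. Let $P_1,\dots,P_r$ be the minimal primes of $I$. Join $i\neq j$ by an edge when $P_i+P_j$ is not $\mathfrak m$-primary. This graph is connected.

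For each edge $\ell=\{i,j\}$, normalize a one-dimensional quotient domain of $R/(P_i+P_j)$. This gives a finite local $k$-algebra map $\alpha_\ell:R\to k[[\tau]]$ killing $P_i+P_j$.

Choose distinct lines $L_\ell$ through the origin of $\operatorname{Spec}S$, and let $J$ be the ideal of their union. The subring $S/J\subseteq\prod_\ell k[[\tau]]$ has finite colength, so it contains $\prod_\ell\tau^Nk[[\tau]]$ for some $N\geq 1$. Composing each $\alpha_\ell$ with $\tau\mapsto\tau^N$ therefore defines a finite local map $\bar\varphi:R\to S/J$. If $r=1$, take instead $J$ to be the maximal ideal and $\bar\varphi$ the residue map.

Lift $\bar\varphi$ to $\varphi$ by Lemma 6.1. Since $\dim S/J\le1$, we get $\dim S/IS\le2$. For each $i$,
$$S/P_iS\cong(R/P_i)[[t_1,\dots,t_d]]\big/\big(x_1-\varphi(x_1),\dots,x_n-\varphi(x_n)\big).$$
This is the quotient of a complete local domain of dimension $n+2$ by $n$ nonunits. So it has dimension at least two and connected punctured spectrum.

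For each edge $\ell=\{i,j\}$, both $V(P_iS)$ and $V(P_jS)$ contain the line $L_\ell$. Hence $S/IS$ has dimension two and connected punctured spectrum. The second vanishing theorem gives $\operatorname{cd}(I,S)\le d-2$, and Lemma 6.2 completes the proof. ∎
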